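\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\bf ALL SUPERPARTNERS OF THE SINGULAR MORSE MODEL\\
IN TWO AND MORE DIMENSIONS}

\vspace{0.5cm}
\begin{minipage}{5.2in}
{\small
All scalar superpartners of the two-dimensional singular Morse model, and of
its $N$-particle version, are determined for all values of the couplings. The
supercharge may have any order, and the partner potential is only assumed to
be analytic near one point. For non-integer pair coupling the two shape
invariances of the model produce every partner, apart from one exceptional
family, which occurs only in two dimensions. For integer coupling every
partner splits into explicit clusters and one-dimensional Darboux--Crum
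potentials. In the non-integer case all symmetry operators, and all
supercharges between members of the family, are found as well.}
\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1.\quad Introduction}

Cannata, Ioffe and Nishnianidze \cite{two} extended shape invariance
\cite{genden} to a non-separable two-dimensional system, the singular Morse
model. In \cite{double} they found that this model is shape invariant in two
ways. One second order supercharge shifts the strength of the singular term,
and another shifts the depth of the Morse well. They also showed that the two
shifts commute, and that the two associated fourth order symmetry operators
are related through the Hamiltonian. This leaves open whether supercharges of
higher order give further shape invariances, partners or symmetries.

The model is the two-particle case of the hyperbolic Sutherland system in a
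Morse field \cite{im}, which is by now well studied. Its exact solvability for
integer coupling was shown in \cite{exact}. For any number of particles,
commuting integrals and bound states are given in \cite{oshima,hallnas},
general eigenfunctions in \cite{de}, and operators of Dunkl type in
\cite{vrabec}. The system is a limit of the $BC_N$ Sutherland model, whose
shift operators were constructed and classified by Opdam \cite{opdam}. In that
classification {\it both} Hamiltonians are taken from the family in advance.

Less is known when the partner is {\bf unknown}. The intertwining relations
have been solved for first order supercharges \cite{kuru} and for second order
ones with Lorentz metric in two dimensions \cite{ain,lorentz}. For arbitrary
order, Berest and Veselov \cite{bv} proved that the poles of a meromorphic
partner of the free Laplacian lie on hyperplanes. A Sutherland Hamiltonian can
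have partners outside its own family \cite{fv}, and in one dimension the Morse
potential has continuous families of them \cite{crum}. We know of no earlier
classification of the partners of the singular Morse model in all orders, even
for two particles.

This paper gives such a classification for all $N\ge2$ and all couplings. We
first write down the list of partners, construct their supercharges and find
all symmetry operators (Section 2). We then prove a multidimensional analogue
of Crum's formula for an arbitrary partner (Section 3). With its help the list
is shown to be {\bf complete}, and for non-integer coupling all supercharges
inside the family are found (Section 4). The existence statements follow
easily from \cite{opdam,ain}. The new results are the completeness statements.

\section*{2.\quad Shape invariances and symmetry operators of the model}

For $x\in\C^N$ and complex $g,c,n$ put
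\begin{equation}
V_N(g,c,n)=\sum_{i}\bigl(e^{-2x_i}-2c\,e^{-x_i}\bigr)
+\sum_{i<j}\Biggl(\frac{g(g-1)}{2\sinh^2\frac{x_i-x_j}{2}}
-\frac{n(n-1)}{2\cosh^2\frac{x_i-x_j}{2}}\Biggr).
\label{pot}
\end{equation}
The singular Morse model is $H=-\Delta+V$ with $V=V_N(g,c)\equiv V_N(g,c,0)$.
For $N=2$ this is the Hamiltonian $H^{(2)}-4a^2$ of \cite{double} at unit
length scale. Here $g=-2a$, and the parameter called $c$ there is our
$\frac12-c$.

Let $V'$ be holomorphic near some regular point of $V$. We call it a
{\it partner} of $V$ if
\begin{equation}
H'D=DH,\qquad H'=-\Delta+V',
\label{int}
\end{equation}
for a differential operator $D\ne0$, the {\it supercharge}, with coefficients
holomorphic near that point. The formal transpose $D^t$ intertwines in the
opposite direction, so partnership is an equivalence relation. The main result
is as follows, with $k,l,n$ denoting arbitrary integers.

\medskip
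\noindent{\bf Theorem.} {\it Let $N\ge2$ and $g,c\in\C$.

{\rm (A)} If $g\notin\Z$, the partners of $V_N(g,c)$ are exactly the
potentials $V_N(g+k,c+l)$ and, when $N=2$ and $c\in\Z$, also $V_2(g+k,0,n)$.

{\rm (B)} If $g\in\Z$, the partners are exactly the sums obtained by dividing
the particles into non-interacting clusters and giving each cluster, of size
$M$, one of the following potentials:
\begin{itemize}
\item[--] for $M=1$, any partner of the one-dimensional potential
$e^{-2x}-2c\,e^{-x}$;
\item[--] for $M\ge2$, the potential $V_M(k,c+l)$, in which any of the
coordinates may be shifted by $\pi i$ if $2c\in\Z$;
\item[--] for $c\in\Z$, also $V_2(k,0,n)$ if $M=2$, and $V_M(k,0,k)$ if
$M\ge3$.
\end{itemize}}

The one-dimensional partners in (B) are the classical Darboux--Crum
transforms. They differ from the Morse potential by $-2(\log\tau)''$, where
$\tau$ is the Wronskian of a finite-dimensional space invariant under the
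Morse Hamiltonian.

All scalar products below are bilinear. The vectors $e_i$ and $e_i-e_j$, where
$e_i$ is the standard basis, are called {\it roots}. We write
\[
V=\sum_\alpha u_\alpha(\alpha\cdot x),\qquad
h_\alpha=-\alpha^2\p_t^2+u_\alpha(t),
\]
with one term for each root up to sign, and set $u_\alpha=0$ for other
directions.

\step{2.1. The intertwining relation.}
Let $d(x,p)=e^{-p\cdot x}De^{p\cdot x}=d_m+\dots+d_0$ be the symbol of $D$,
with $d_k$ homogeneous of degree $k$ in $p$. Put $X=p\cdot\p_x$ and $W=V'-V$.
For any two potentials, (\ref{int}) reads
\begin{equation}
2Xd=-\Delta d+Wd-\sum_{\mu\ne0}\frac{1}{\mu!}\,\p_p^\mu d\;\p_x^\mu V .
\label{rec}
\end{equation}
This expresses $Xd_k$ through $d_{k+1},\dots,d_m$. The operators $X$ and
$x\cdot\p_p$ generate $sl_2$, so $X$ is injective on polynomials which are
homogeneous of degree $k+1$ in $x$ and $k$ in $p$. Hence all derivatives of
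order $k+1$ of the coefficients of $d_k$ are constant linear combinations of
derivatives of the coefficients of $Xd_k$. In particular, a solution of $Xf=0$
which is rational in $p$ is polynomial in $x$. (Throughout, denominators of
functions ``rational in $p$'' do not depend on $x$.) Moreover, $D$ is recovered
from finitely many initial values by repeated integration. This has four
consequences.

(i) $D$ continues analytically along every path along which $V$ and $V'$ do.

(ii) Let $\cal A$ be an algebra of functions which is closed under
differentiation and contains every function whose first derivatives are in
$\cal A$. If $V,V'\in\cal A$, the coefficients of $D$ are in $\cal A$.
Examples are polynomials in $x$ whose coefficients are convergent series of
exponentials; polynomials in $1/t$ and $\log t$ with holomorphic coefficients,
$t$ being a coordinate; and finite sums of products of functions of separate
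groups of variables.

(iii) The dimension of the space of supercharges of order $\le m$ cannot drop
in a locally uniform limit of $V$ and $V'$. Indeed, one may choose orthonormal
initial values and pass to a convergent subsequence.

(iv) Put $t=x_i-x_j-s$, and suppose that $V-2g_1(g_1-1)/t^2$ and
$V'-2g_2(g_2-1)/t^2$ are holomorphic near a point of $t=0$. Then
\begin{equation}
g_2(g_2-1)=(g_1+k)(g_1+k-1)\quad\mbox{for an integer $k$ with $|k|\le m$.}
\label{ind}
\end{equation}
To prove this, use (ii) and keep the coefficient of the highest power of
$\log t$ in $D$, which is again a supercharge. Its most singular part is
$t^{-r}I(t\p_t)$, where $I$ is a polynomial of degree $\le m$ whose
coefficients are tangential operators. By (\ref{int}), any non-zero scalar
component of $I$ satisfies
\[
(\theta-r-g_2)(\theta-r-1+g_2)\,I(\theta)
=(\theta-g_1)(\theta-1+g_1)\,I(\theta-2).
\]
Following the zeros of $I$ in steps of 2, starting from $g_1$ and from
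$1-g_1$, we get $\{r+g_2,\,r+1-g_2\}=\{g_1+2k_1,\,1-g_1+2k_2\}$ with integers
$k_{1},k_2\ge0$ and $k_1+k_2\le m$. This is (\ref{ind}) with $k=k_1-k_2$.

\step{2.2. Existence of the supercharges.}
Consider the $BC_N$ potential
\[
\sum_{i<j}\sum_\pm\frac{g(g-1)}{2\sinh^2\frac{x_i\pm x_j}2}
+\sum_i\Biggl(\frac{A(A-1)}{4\sinh^2\frac{x_i}2}
-\frac{B(B-1)}{4\cosh^2\frac{x_i}2}\Biggr).
\]
By \cite{opdam}, its Hamiltonian has a symmetry operator whose principal
symbol is any given homogeneous symmetric polynomial in $p_1^2,\dots,p_N^2$.
It is also intertwined with the Hamiltonians at $(g+1,A,B)$ and $(g,A+1,B+1)$,
by operators of orders $N(N-1)$ and $N$ respectively. Replace $x_i$ by
$x_i-\log\epsilon$, take $A,B=\frac12-c\pm\frac1{2\epsilon}$ and let
$\epsilon\to0$. The potential tends to $V_N(g,c)$. By (iii) there are
supercharges
\begin{equation}
Q:\ (g,c)\to(g+1,c),\qquad q:\ (g,c)\to(g,c-1),
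\label{Qq}
\end{equation}
of orders at most $N(N-1)$ and $N$. For $N=2$ these are the two shape
invariances of \cite{double}.

The potential $V_2(g,0,n)$ is a two-particle Toda chain with P\"oschl--Teller
boundary \cite{oshima,de}, and it has a supercharge of the Lorentz type
\cite{ain}. With $x_\pm=x_1\pm x_2$ and $\p_\pm=\p/\p x_\pm$, take
\[
D=\Bigl(\p_++\frac{g+n}2\Bigr)(\p_-+w)+f,\qquad
w=\frac g2\coth\frac{x_-}2+\frac n2\tanh\frac{x_-}2,\qquad
f=\frac12e^{-x_+}\sinh x_- .
\]
Then
\[
\bigl(-\Delta+V_2(g,0,n)\bigr)D-D\bigl(-\Delta+V_2(g+1,0,n+1)\bigr)
=4\p_-(wf)-2(g+n)f=0 .
\]
Together with (\ref{Qq}), this gives all partners in (A).

For $g\in\Z$, (\ref{Qq}) connects $V_M(k,c+l)$ with the separable potential
$V_M(0,c+l)$. A shift $x_i\to x_i+\pi i$ changes the $i$-th Morse parameter to
$-c-l$, which lies in $c+\Z$ if $2c\in\Z$. Finally, $V_M(k,0,k)$ is the limit
of $4V_M(k,-\frac1{8\epsilon})$ evaluated at $2x_i-\log\epsilon$. By (iii) it
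is a partner of $V_M(0,0)$. Thus all potentials in (B) are partners.

Since partnership is transitive, {\bf from now on either $g\notin\Z$ or
$g=0$}.

\step{2.3. Symmetry operators.}
Let $\Pi=\{e_1-e_2,\dots,e_{N-1}-e_N,e_N\}$ if $g\notin\Z$, and
$\Pi=\{e_1,\dots,e_N\}$ if $g=0$. Then $V$ is a series in exponentials
$e^{-\gamma\cdot x}$, where $\gamma\ne0$ runs over non-negative integer
combinations of $\Pi$. The equation $H\psi=-p^2\psi$ has a unique formal
Harish-Chandra solution
$\psi=\sum_\gamma\psi_\gamma(p)e^{(p-\gamma)\cdot x}$ with $\psi_0=1$ and
rational $\psi_\gamma$.

For $\alpha\in\Pi$ the coefficients $\psi_{j\alpha}$ are those of the
one-dimensional problem for $h_\alpha$. With $z=e^{-t}$ and
$\kappa=\alpha\cdot p/\alpha^2$, the solutions for the two kinds of roots are
\[
z^{-\kappa}e^{-z}\,{}_1F_1(\tfrac12-\kappa-c;1-2\kappa;2z),\qquad
z^{-\kappa}(1-z)^g\,{}_2F_1(g,g-2\kappa;1-2\kappa;z).
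\]
On the hyperplane $2\kappa=j$ the coefficients preceding $\psi_{j\alpha}$ are
regular, and $\psi_{j\alpha}$ has at most a simple pole. Its residue is a
non-zero multiple of the Pochhammer symbol $(\frac{1-j}2-c)_j$, or of
$(g)_j(g-j)_j$ respectively. So the pole is present for {\it infinitely many}
$j$.

Let $[H,R]=0$. By (ii), $R$ is a polynomial in $x$ whose coefficients have the
form
\begin{equation}
\sum_\gamma e^{-\gamma\cdot x}R_\gamma(\p).
\label{ser}
\end{equation}
If $R$ itself has this form, uniqueness of $\psi$ gives $R\psi=R_0(p)\psi$.
Hence $R_0=0$ implies $R=0$.

We claim that explicit powers of $x$ cannot occur. Differentiation with respect
to the explicit $x$ preserves $[H,R]=0$. It is therefore enough to exclude
$R=\sum x_iA_i+B$, where $A_i,B$ have the form (\ref{ser}) and $[H,A_i]=0$.
Write $A_i\psi=a_i(p)\psi$. The series $\chi=R\psi-a\cdot\p_p\psi$ contains no
powers of $x$ and obeys $(H+p^2)\chi=2(a\cdot p)\psi$. The term $\gamma=0$
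gives $a\cdot p=0$, so $\chi=B_0\psi$. This means
\[
a\cdot\p_p\psi_\gamma=(B\psi)_\gamma-B_0\psi_\gamma .
\]
For $\gamma=j\alpha$ the right side has no double pole at $2\kappa=j$. Thus the
polynomial $\alpha\cdot a$ vanishes on infinitely many parallel hyperplanes.
Since $\Pi$ is a basis, $a=0$ and all $A_i=0$.

So every symmetry operator has the form (\ref{ser}). Its principal symbol is
killed by $X$, and is therefore the leading part of $R_0$. The residue of the
term $j\alpha$ in $R\psi=R_0\psi$ gives $R_0(p)=R_0(p-j\alpha)$ on $2\kappa=j$.
On that hyperplane $p-j\alpha$ is the reflection of $p$ in $\alpha^\perp$.
Hence $R_0$ is invariant under this reflection for each $\alpha\in\Pi$. In one
variable, the same argument shows that an operator commuting with $h_\alpha$ is
a polynomial in $h_\alpha$, provided $u_\alpha\ne0$.

For $g\notin\Z$ these reflections generate all signed permutations. The
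dimension bound obtained from the $BC_N$ model by (iii) then shows that
\begin{equation}
R\mapsto R_0\quad\mbox{is an isomorphism of the symmetry algebra onto}\quad
\C[p_1^2,\dots,p_N^2]^{S_N}.
\label{sym}
\end{equation}

For any supercharge, $R=D^tD$ commutes with $H$ and has principal symbol
$(-1)^md_m^2$. Therefore {\bf the principal symbol $d_m=P(p)$ does not depend
on $x$}. Also, whenever $D$ is polynomial in $x$ over series of exponentials,
it contains no explicit powers of $x$, because $D^tD$ has twice its degree in
$x$.

\section*{3.\quad The general form of a superpartner}

Let $V'$ be any partner. Let $\Sigma$ be a finite set of pairwise
non-proportional vectors, consisting of the roots and of all $\alpha$ for which
$\alpha\cdot p$ divides $P$. The aim of this Section is the formula
\begin{equation}
V'=V-2\Delta\log\prod_{\alpha\in\Sigma,\ \alpha^2\ne0}
\tau_\alpha(\alpha\cdot x).
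\label{crum}
\end{equation}
If $u_\alpha=0$, then $\tau_\alpha$ is a non-zero exponential polynomial, that
is, a finite combination of terms $t^ke^{\kappa t}$. Otherwise it is such a
function times a Wronskian of independent solutions of $f(h_\alpha)\varphi=0$,
for some polynomial $f\ne0$.

By (\ref{rec}),
\begin{equation}
W=2Xr,\qquad r=d_{m-1}/P,
\label{Wr}
\end{equation}
so we have to find the poles of $r$ in $p$. For this we adapt the
localization of symbols at infinity \cite{hormander}.

\step{3.1. A preliminary decomposition.}
For $a,b\in\C^N$ let $\delta=a\,\p_b-b\,\p_a$, where $\p_a=a\cdot\p_x$. The
substitution $f(x)p^\mu\mapsto\delta^\mu f$ kills the image of $X$, since
$\delta\cdot\p_x=0$. Applied to $PW=2Xd_{m-1}$, it gives $P(\delta)W=0$.

For $\xi\ne0$ the vectors $a(b\cdot\xi)-b(a\cdot\xi)$ fill $\xi^\perp$. Hence
$W$ is killed by an ideal $J$ of constant coefficient operators whose zero set
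lies in the union of the lines $\C\alpha$, $\alpha\in\Sigma$.

Let ${\cal P}_\alpha$ be the space of polynomials in $x$ whose coefficients are
functions of $t=\alpha\cdot x$. Choose $v$ with $\alpha\cdot v=1$, write
$p=p'+\eta v$ with $\eta=\alpha\cdot p$, and let $K$ be integration along $v$
from a fixed value of $t$. On ${\cal P}_\alpha$ the operator $p\cdot\p_x$ has
the right inverse
\begin{equation}
\sum_{k\ge0}\eta^{-k-1}(-p'\cdot\p_x)^kK^{k+1},
\label{inv}
\end{equation}
where the sum terminates on each function.

Let $I$ be the ideal of one line $\C\alpha$, and let $L$ be a product of linear
forms which vanishes on the other lines but not at $\alpha$. By the
Nullstellensatz, $L^kI^k\subset J$ for some $k$, so
$L(\p)^kW\in{\cal P}_\alpha$. By (\ref{inv}) there is
$W_\alpha\in{\cal P}_\alpha$ with $L(\p)^k(W-W_\alpha)=0$. For large $k'$ the
difference $W-W_\alpha$ is killed by $JI^{k'}+(L^k)$, whose zero set no longer
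contains the line $\C\alpha$. When all lines have been removed in this way, a
polynomial is left. Thus
\begin{equation}
W=\sum_{\alpha\in\Sigma}W_\alpha,\qquad W_\alpha\in{\cal P}_\alpha .
\label{pre}
\end{equation}

\step{3.2. Symmetry operators at large momentum.}
Let $Z$ be an irreducible component of the cone $P=0$, or one of the
hyperplanes $\alpha^\perp$ with $\alpha\in\Sigma$. Take a smooth point
$p_0\in Z$ which lies on no other of these hypersurfaces. We also require that
$\gamma\cdot p_0\ne0$ for non-zero $\gamma\in\Z^N$, unless $Z=\gamma^\perp$.
Such points are dense in $Z$. Let $\nu$ be a normal to $Z$ at $p_0$, and choose
$v$ with $\nu\cdot v=1$ and $P(v)\ne0$. If $Z=\alpha^\perp$ we take
$\nu=\alpha$. Consider
\[
p(\lambda)=\lambda p_0+\zeta(\lambda)v,\qquad\lambda\to+\infty,
\]
where $\zeta$ is a finite combination of powers $\lambda^s$ with $0<s<1$. For a
differential operator $A$, let $A^\infty$ be the coefficient of the highest
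power of $\lambda$ in the conjugated operator
$A_\lambda=e^{-p(\lambda)\cdot x}\circ A\circ e^{p(\lambda)\cdot x}$. Clearly
$(AB)^\infty=A^\infty B^\infty$.

For $R=D^tD$ we have
\begin{equation}
[H,R_\lambda]=2\lambda[\p_{p_0},R_\lambda]+2\zeta[\p_v,R_\lambda].
\label{Rl}
\end{equation}
The highest power of $\lambda$ shows that $R^\infty$ contains only exponentials
with $\gamma\cdot p_0=0$. Keep only these exponentials in (\ref{Rl}), so that
the first term on the right disappears, and take the highest power again. If
$\zeta\ne0$ we get $[\p_v,R^\infty]=0$. If $\zeta=0$, we find that $R^\infty$
commutes with $-\Delta+u_\alpha(\alpha\cdot x)$ when $Z=\alpha^\perp$, and with
$\Delta$ otherwise.

It follows that $R^\infty$ {\it has constant coefficients}, except possibly
when $\zeta=0$, $Z=\alpha^\perp$ and $u_\alpha\ne0$. In that case its
coefficients depend only on $\alpha\cdot x$, and it commutes with $h_\alpha$.

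\step{3.3. The zeros of the symbol.}
For $p'\in Z$ factorize
\[
d(x,\lambda p'+\eta v)=P(v)\prod_{j=1}^m\bigl(\eta-\eta_j(x,\lambda p')\bigr),
\qquad \eta_j=\sum_{s\le1}c_{j,s}(x,p')\lambda^s .
\]
These are Puiseux series at $\lambda=\infty$. Restrict $(x,p')$ to a small open
set on which the discriminant of the square-free part has non-zero leading
coefficient in $\lambda$. There the series converge uniformly and the $c_{j,s}$
are holomorphic. We take $p_0$ in this set.

The $c_{j,1}$ are the zeros of $P(p'+\eta v)$ and do not depend on $x$. Call
$\eta_j$ {\it small} if $c_{j,1}=0$. For fixed $\xi$ we can write
$p(\lambda)+\xi=\lambda p'+\eta v$ with $p'=p_0+O(1/\lambda)\in Z$ and
$\eta=\zeta+\nu\cdot\xi+o(1)$. Replacing $p'$ by $p_0$ changes a small zero by
$o(1)$, since all its exponents are less than 1. Up to a constant, a power of
$\lambda$ and a factor $1+o(1)$, the symbol of $D_\lambda$ is therefore
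\begin{equation}
\prod_{j\ {\rm small}}
\bigl(\nu\cdot\xi+\zeta(\lambda)-\eta_j(x,\lambda p_0)+o(1)\bigr).
\label{loc}
\end{equation}
All of this applies to $D^t$ as well.

We claim that {\it for small zeros the coefficients $c_{j,s}$ with $s>0$ do not
depend on $x$}. Otherwise let $s>0$ be the largest exponent for which this
fails, for $D$ or for $D^t$. Choose $j$ and $p_0$ such that $c_{j,s}(x,p_0)$ is
not constant. Let $\zeta$ consist of the terms of $\eta_j(x,\lambda p_0)$ with
exponents above $s$, plus $\kappa\lambda^s$ with $|\kappa|$ large. By
(\ref{loc}), $R^\infty=(D^t)^\infty D^\infty$ is multiplication by
${\rm const}\cdot\prod_i(\kappa-c_{i,s}(x,p_0))$. The product runs over the
small zeros of both symbols which agree with $\eta_j$ above the exponent $s$.
By 3.2 it is independent of $x$ for all large $\kappa$. So are its zeros in
$\kappa$, which is a contradiction.

Now group the small zeros of $d$ according to their terms with positive
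exponents, and take for $\zeta$ the common part of one group. By (\ref{loc}),
$D^\infty$ is, up to a constant factor, a monic {\it ordinary} differential
operator in $\p_\nu$. Its second coefficient is $-\sum c_{j,0}$, summed over
the group. The operator $(D^t)^\infty$ is also a constant times a monic
operator in $\p_\nu$.

Thus $D^\infty$ is a right factor of the ordinary differential operator
$R^\infty$. By 3.2 and 2.3, the latter has constant coefficients or is a
polynomial in $h_\alpha$. The second coefficient of a monic operator is minus
the logarithmic derivative of the Wronskian of its kernel. Summing over the
groups, we obtain on each line parallel to $\nu$
\begin{equation}
\beta(x,p_0)\equiv-\sum_{j\ {\rm small}}c_{j,0}(x,p_0)=-\p_\nu\log T .
\label{beta}
\end{equation}
Here $T$ is a product of Wronskians, of the kind described after (\ref{crum}).
It may depend on the line, but the differential equations involved do not.

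To relate $\beta$ to $r$, let $\lambda\to\infty$ in
$\lambda\nabla_x\log d(x,\lambda(p'+\eta v))$ on a small circle
$|\eta|={\rm const}$. The limit is $\nabla_xr$. By the claim, the small zeros
contribute $\nabla_x\beta/\eta$. The contribution of the other zeros is
holomorphic inside the circle, and so is its limit. Hence
\begin{equation}
\nabla_xr(x,p'+\eta v)=\frac{\nabla_x\beta(x,p')}{\eta}
+\mbox{terms regular at $\eta=0$}.
\label{pole}
\end{equation}

\step{3.4. An estimate for Wronskians.}
Let $T$ be a Wronskian of independent solutions of
$(\p_t^n+\sum a_j\p_t^{n-j})\varphi=0$. Suppose that $|a_j|\le C\rho_k^{\,j}$ in
a sequence of discs $|t-t_k|<\epsilon/\rho_k$. In the variable
$\sigma=\rho_k(t-t_k)$ the coefficients are bounded. In each disc choose a
basis of the given space of solutions with orthonormal initial values; this
changes $T$ by a constant factor. Along a subsequence the equations converge,
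and the bases converge to independent solutions. The normalized Wronskians then
converge to a non-zero holomorphic function. Along this subsequence
\begin{equation}
\frac{T'}{T}\Bigl(t_k+\frac{\sigma}{\rho_k}\Bigr)=O(\rho_k)
\label{est}
\end{equation}
for each $|\sigma|<\epsilon$ outside a discrete set. If $T$ has no zeros in the
discs, Hurwitz's theorem shows that no $\sigma$ is excluded.

\step{3.5. Removal of polynomial terms.}
Modulo polynomials in $x$, the function $2r$ is the sum of the operators
(\ref{inv}) applied to the terms of (\ref{pre}). By (\ref{pole}) the
coefficient of $\eta^{-2}$ is a polynomial in $x$. So
$p'\cdot\p_xW_\alpha$ is a polynomial for all $p'\in\alpha^\perp$. Thus
$W_\alpha$ is a function of $\alpha\cdot x$ plus a polynomial, and
\[
r=\sum_{\alpha\in\Sigma}\frac{B_\alpha(\alpha\cdot x)}{\alpha\cdot p}
+r_0(x,p),
\]
with $r_0$ polynomial in $x$ and rational of degree $-1$ in $p$. Compare
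residues with (\ref{pole}). If $Z=\alpha^\perp$, then
$\beta-B_\alpha(\alpha\cdot x)$ is polynomial in $x$. If $Z$ is not a
hyperplane, $\beta$ itself is polynomial.

Suppose that $T_1,T_2$ are as in (\ref{beta}) and that $(\log T_1/T_2)'$ is a
polynomial. By (\ref{est}) with $\rho_k=1$ and $t_k\to+\infty$, it is a
constant. This constant is a difference of exponents in the expansions of
$T_1$ and $T_2$ at $t\to+\infty$. It therefore belongs to a countable set fixed
by the differential equations.

If $Z$ is not a hyperplane, or if $Z=\alpha^\perp$ with $\alpha^2=0$, then
$\beta$ is polynomial along each line parallel to $\nu$. Taking $T_2=1$, we see
that $\beta(\cdot,p_0)$ has only countably many values, so it is constant. For
$\alpha^2=0$ this makes $B_\alpha$ a polynomial, which we absorb in $r_0$.

If $\alpha^2\ne0$, fix one line and one point $p_0$, and denote the
corresponding $T$ by $\tau_\alpha(t)$. Moving a polynomial into $r_0$, we can
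arrange that $B_\alpha=-\alpha^2\tau_\alpha'/\tau_\alpha$. The same
countability argument, with $T_2=\tau_\alpha$, shows that $\beta-B_\alpha$ is
independent of $x$ for every allowed $p_0$.

Now $\nabla_xr_0$ has no pole on any $Z$. It is homogeneous of degree $-1$ in
$p$, so it vanishes. Substitution into (\ref{Wr}) proves (\ref{crum}). In
particular, $V'$ continues meromorphically along all paths which avoid the
poles of $V$.

\section*{4.\quad The superpartners of the singular Morse potential}

Write (\ref{crum}) as $V'=\sum w_\alpha(\alpha\cdot x)$. Let $U_\alpha$ be a
primitive of $u_\alpha$, so that
\[
\omega_\alpha=U_\alpha-2\alpha^2\tau_\alpha'/\tau_\alpha
\]
is a primitive of $w_\alpha$. The subscripts $i$ and $ij$ stand for $e_i$ and
$e_i-e_j$, and $\omega_{ji}(t)=-\omega_{ij}(-t)$.

\step{4.1. A functional equation.}
For $p$ in a small cone, $H$ has local formal eigenfunctions
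$\exp(p\cdot x+S_1+S_2+\dots)$, with $S_k$ homogeneous of degree $-k$ in $p$.
The first equations are
\[
2XS_1=V,\qquad 2XS_2=-\Delta S_1,\qquad 2XS_3=-\Delta S_2-(\nabla S_1)^2 ,
\]
and we take $S_1=\frac12\sum U_\alpha/(\alpha\cdot p)$ and
$S_2=-\frac14\sum\alpha^2u_\alpha/(\alpha\cdot p)^2$.

Applying $D$ and dividing by $P(p)$ gives a formal eigenfunction of $H'$, with
terms $\tilde S_k$. The differences $\tilde S_k-S_k$ with $k\le3$ involve only
$d$, $S_1$ and $S_2$, so they are rational in $p$. Therefore $\tilde S_1$ and
$\tilde S_2$ are given by the same formulas with $\omega_\alpha,w_\alpha$, up to
polynomials in $x$. By (\ref{inv}), any element of ${\cal P}_\alpha$ times a
rational function of $p$ is $X$ applied to a function rational in $p$.
Subtracting the equations for $\tilde S_3$ and $S_3$, we find that the same is
true of
\[
\sum_{\{\alpha,\gamma\}}
\frac{(\alpha\cdot\gamma)\,(w_\alpha w_\gamma-u_\alpha u_\gamma)}
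{(\alpha\cdot p)(\gamma\cdot p)} .
\]
The sum runs over pairs of distinct directions in (\ref{crum}).

Multiply by a homogeneous common denominator $F(p)$, divisible by all
$\alpha\cdot p$, and substitute $p\to\delta$ as in 3.1. Put
$\delta_\alpha=\alpha\cdot\delta$ and
\[
[\alpha,\gamma]=\delta_\alpha(\gamma\cdot x)
=(\alpha\cdot a)(\gamma\cdot b)-(\alpha\cdot b)(\gamma\cdot a).
\]
We fix generic $a,b$, so that $F(\delta)\ne0$ and $[\alpha,\gamma]\ne0$ for all
pairs. Since $\delta_\alpha\delta_\gamma(\omega_\alpha\omega_\gamma)
=-[\alpha,\gamma]^2w_\alpha w_\gamma$, we obtain
\begin{equation}
F(\delta)\,G=0,\qquad
G=\sum_{\{\alpha,\gamma\}}\frac{\alpha\cdot\gamma}{[\alpha,\gamma]^2}
\bigl(\omega_\alpha\omega_\gamma-U_\alpha U_\gamma\bigr).
\label{fe}
\end{equation}
This holds for any choice of the constants in the primitives, and it persists
under analytic continuation. It is an analogue, for supercharges of any order,
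of the functional equations of \cite{ain,os}.

Suppose that $\omega_\alpha$ has a simple pole at $t=s$. The operator
$F(\delta)$ is a non-zero homogeneous polynomial in $\delta_\alpha$ and one
derivative transversal to the hyperplane $\alpha\cdot x=s$. Different powers of
the transversal derivative produce poles of different orders. Hence the residue
of $G$ is killed by a power of $\delta_\alpha$:
\begin{equation}
\delta_\alpha^{\,\deg F}\sum_{\gamma\ne\alpha}
\frac{\alpha\cdot\gamma}{[\alpha,\gamma]^2}\,\omega_\gamma(\gamma\cdot x)=0
\qquad\mbox{on}\quad\alpha\cdot x=s .
\label{res}
\end{equation}
The products $U_\alpha U_\gamma$ do not contribute. They have poles only at
$x_i-x_j\in2\pi i\Z$, where the symmetry of $V$ makes their total residue
constant. Equation (\ref{res}) plays the role of the locus conditions of
\cite{cfv}.

\step{4.2. Only roots occur.}
Let $\alpha$ be a direction in (\ref{crum}) which is not a root, and suppose
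that $\tau_\alpha(s)=0$. Write $\delta_\alpha=v\cdot\p_x$. The numbers
$v_i=[\alpha,e_i]$ are non-zero and distinct. By (\ref{res}), the sum in that
equation is a polynomial in $y$ on a line $x=x^0+yv$ in the hyperplane.

Among the indices with $\alpha_i\ne0$ choose $i$ with $|v_i|$ maximal. On the
ray $y\in-\bar v_i\,\mathbb R_+$ the function $|e^{-x_i}|$ grows
exponentially, and exponentially faster than every other $|e^{-x_j}|$ with
$\alpha_j\ne0$. Take points $y_k\to\infty$ within a bounded distance of this
ray and bounded away from the poles of $V$. Let $\rho_k$ be the value of
$|e^{-x_i}|$ at $y_k$.

Pass to a subsequence and move $y_k$ by $\sigma/\rho_k$, with $\sigma$ small
and generic. By (\ref{est}), all $\tau_\gamma'/\tau_\gamma$ which occur in the
sum are then $O(\rho_k)$. The term $U_i\sim-\frac12e^{-2x_i}$ has exact order
$\rho_k^2$, and all other terms $U_\gamma$ in the sum are $o(\rho_k^2)$. So the
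sum is not a polynomial, a contradiction.

Thus the exponential polynomial $\tau_\alpha$ has no zeros. It is a single
exponential, and $w_\alpha=0$. Therefore
\[
V'=\sum_iw_i(x_i)+\sum_{i<j}w_{ij}(x_i-x_j).
\]

\step{4.3. The one-particle terms.}
For $g=0$ we first separate the clusters. Join $i$ and $j$ if
$\p_i\p_jV'\not\equiv0$. Then $H'=\sum H'_C$ and $H=\sum H_C$, with sums over
the connected components $C$ of this graph. By (ii), $D$ lies in a tensor
product of finite-dimensional spaces $E_C$ of operators in the variables of
$C$. Take these spaces minimal. By (\ref{int}), each $E_C$ is invariant under
$Y\mapsto H'_CY-YH_C$, and these maps have eigenvalues $\kappa_C$ with
$\sum\kappa_C=0$. So $H'$ is the sum of the partners $H'_C-\kappa_C$ of the
$H_C$. A one-particle component is already as stated in (B). It remains to
treat a connected graph with $N\ge2$, and for $g=0$ we assume this from now on.

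Suppose that $\tau_i(s)=0$. By (\ref{res}) with $\alpha=e_i$, the function
$\sum_{j\ne i}[e_i,e_j]^{-2}\omega_{ij}(s-x_j)$ is killed by a power of
$\delta_{e_i}$. Its terms depend on different variables, so every $\omega_{ij}$
is a polynomial. For $g\notin\Z$ this contradicts (\ref{ind}), since $V'$ would
be regular at generic points of $x_i=x_j$. For $g=0$ the exponential
polynomials $\tau_{ij}$ would have no zeros. Then all $w_{ij}=0$, and the
vertex $i$ would be isolated. Hence {\it the entire function $\tau_i$ has no
zeros}.

The function $\tau_i$ is a finite sum of terms $t^ke^{\kappa t}E(e^{-t})$ with
$E$ entire of finite order. So its translates by $2\pi i\Z$ are linearly
dependent. By Borel's theorem \cite{borel}, pairwise non-proportional entire
functions without zeros are linearly independent. It follows that
$\tau_i(t+2\pi in)={\rm const}\cdot\tau_i(t)$ for some $n\ge1$. Hadamard's
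theorem then gives $\tau_i=e^{\kappa t}\exp\phi(e^{-t/n})$, with $\phi$ a
polynomial.

In the variable $z=e^{-t}$, the formal solutions of $f(h_i)\varphi=0$ at
$z=\infty$ have the exponential factors $e^{\pm z}$ only. A Wronskian is a
component of a solution of an exterior power of this equation. The exponential
factors of an exterior power are products of the original ones, and the scalar
equation for a component has no others \cite{vdp}. Hence $\phi=l_iz+{\rm
const}$ with $l_i\in\Z$, that is,
\begin{equation}
w_i(t)=e^{-2t}-2c_ie^{-t},\qquad c_i=c+l_i .
\label{wi}
\end{equation}

\step{4.4. The pair terms.}
By (\ref{wi}), $G$ is a sum of eigenfunctions of $\sum\p_i$ with eigenvalues
$0,-1,-2$, and $F(\delta)$ kills each of them. The last one is proportional to
\[
\sum_{i<j}[e_i,e_j]^{-2}e^{-2x_j}E_{ij}(x_i-x_j),\qquad
E_{ij}(t)=(e^{-2t}-1)\,\tau_{ij}'(t)/\tau_{ij}(t).
\]
Applying $\p_i\p_j$ isolates one pair. On functions of $x_i$ and $x_j$ the
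operator $F(\delta)$ acts as a non-zero homogeneous polynomial in $\p_i,\p_j$,
because $[e_i,e_j]\ne0$. Substituting $\p_i=\p_t$ and $\p_j=-2-\p_t$ gives a
non-trivial equation with constant coefficients for $E_{ij}$. Thus $E_{ij}$ is
an exponential polynomial.

In particular $\tau_{ij}'/\tau_{ij}$ is single-valued, and $\tau_{ij}$ has no
zeros outside $\pi i\Z$. By (\ref{est}) with $\rho_k=1$, the function
$\tau_{ij}'/\tau_{ij}$ is bounded outside the unit discs around $\pi i\Z$. By
the maximum principle, $E_{ij}=O(1+|e^{-2t}|)$ in the whole plane. This forces
\begin{equation}
\frac{\tau_{ij}'}{\tau_{ij}}=\frac{\sum_\mu A_\mu e^{-\mu t}}{e^{-2t}-1},
\qquad0\le\mu\le2,
\label{mu}
\end{equation}
where the sum is finite and the $A_\mu$ are constants.

Non-integer $\mu$ are compatible with this part of (\ref{fe}), and need a
separate argument. Suppose that one occurs, and number the particles so that it
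occurs for the pair $(N-1,N)$. Continue $D$ to the region
$x_1\gg\dots\gg x_N$. There $V'$ is a polynomial in $z=e^{-x_N}$ whose
coefficients are series in non-negative real powers of the variables
$e^{-(x_k-x_{k+1})}$. By (ii) and the end of 2.3, the same holds for the
coefficients of $D$.

Set these variables equal to zero for $k\le N-2$, and replace
$\p_1,\dots,\p_{N-1}$, written on the right, by generic numbers
$p_1,\dots,p_{N-1}$. Then $D$ becomes
\[
\sum_{\sigma\ge0}e^{-\sigma x_{N-1}}Y_\sigma,\qquad
Y_\sigma\in z^{-\sigma}\C[z][\p_N].
\]
Here $Y_0\ne0$, because the principal symbol of $D$ is constant. Let $h$ and
$h'$ be the Morse Hamiltonians in $x_N$ with parameters $c$ and $c+l$, where
$l=l_N$. Let $\sigma$ be the smallest non-integer exponent which occurs in this
series or in that of $w_{N-1,N}$. Then (\ref{int}) gives
\begin{equation}
h'Y_0=Y_0h,\qquad
(2\sigma p_{N-1}-\sigma^2)Y_\sigma+h'Y_\sigma-Y_\sigma h=-Az^{-\sigma}Y_0,
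\label{Y}
\end{equation}
where $A$ is the coefficient of $e^{-\sigma t}$ in $w_{N-1,N}$. Whether or not
$A=0$, the choice of $\sigma$ implies $Y_\sigma\ne0$.

Give weight 1 to $z$ and to the symbol $\xi$ of $\p_N$. The map
$Y\mapsto h'Y-Yh$ raises the weight by at most one. On the symbols of highest
weight it acts as
\begin{equation}
2z\,(\xi\p_z+z\p_\xi-l).
\label{top}
\end{equation}
The ratio of the highest weight symbols of $Y_\sigma$ and $Y_0$ has the form
$z^\kappa\phi(y)$, with $y=\xi/z$, $\kappa\in-\sigma+\Z$ and $\phi\ne0$
rational. By (\ref{Y}) and (\ref{top}),
\[
(1-y^2)\phi'+\kappa y\phi={\rm const},
\]
where the constant may be zero. The function $\phi$ can have poles only at
$y=\pm1$, and a pole of order $j$ would require $\kappa=-2j$. So $\phi$ is a
polynomial, say of degree $j$. The left side then has degree $j+1$, since
$\kappa\ne j$. This is a contradiction.

Thus only $\mu=0,1,2$ occur in (\ref{mu}), and $w_{ij}$ is a combination of
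$\sinh^{-2}(t/2)$ and $\cosh^{-2}(t/2)$. Applying (\ref{ind}) at $t=0$ and at
$t=\pi i$, we get
\begin{equation}
w_{ij}(t)=\frac{g_{ij}(g_{ij}-1)}{2\sinh^2(t/2)}
-\frac{n_{ij}(n_{ij}-1)}{2\cosh^2(t/2)},\qquad
g_{ij}\in g+\Z,\quad n_{ij}\in\Z .
\label{wij}
\end{equation}

\step{4.5. The couplings.}
Let $w_{ij}$ have a pole at $s\in\{0,\pi i\}$. The sum in (\ref{res}) is now
\[
\frac{\omega_i(x_j+s)-\omega_j(x_j)}{[e_i,e_j]^2}
+\sum_{k\ne i,j}\frac{\omega_{ik}(x_j-x_k+s)-\omega_{jk}(x_j-x_k)}
{[e_i-e_j,e_i-e_k]^2}.
\]
The numerators depend on independent variables, so each is a polynomial. Their
derivatives tend to zero at $+\infty$. Hence
\begin{equation}
w_i(t+s)=w_j(t),\qquad w_{ik}(t+s)=w_{jk}(t)\quad(k\ne i,j).
\label{refl}
\end{equation}
In other words, $V'$ is invariant under reflection in each of its singular
hyperplanes.

For $g\notin\Z$ every $w_{ij}$ has a pole at 0. So $V'$ is symmetric, and
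$V'=V_N(g+k,c+l,n)$. If $n(n-1)\ne0$, we may also use $s=\pi i$. The first
relation (\ref{refl}) then gives $c+l=0$. For $N\ge3$ the second gives
$(g+k)(g+k-1)=n(n-1)$, which is impossible. This proves (A).

For $g=0$, (\ref{refl}) shows that adjacent vertices have the same further
neighbours. The connected graph is therefore complete. Shift by $\pi i$ those
$x_j$ for which $w_{1j}$ has no pole at 0. For such $j$ we have $c_j=-c_1$, so
a shift is needed only if $2c\in\Z$. The new potential is invariant under all
transpositions $(1j)$. It thus equals $V_N(k,c_1,n)$ with $k(k-1)\ne0$. If also
$n(n-1)\ne0$, both poles were present from the start and no shift was made. As
before, $c_1=0$ in this case, and $n(n-1)=k(k-1)$ if $N\ge3$. This proves (B)
and completes the proof of the Theorem.

\step{4.6. All supercharges inside the family.}
Let $g\notin\Z$, and let $D$ intertwine $V_N(g,c)$ with $V_N(g+k,c+l)$. For
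half-integer $g$ two values of $k$ may give the same potential, and we take one
with the smaller $|k|$. Let $D_{k,l}$ be any product of $|k|$ operators $Q$ or
$Q^t$ and $|l|$ operators $q$ or $q^t$ which connects the same two potentials.
We show that
\begin{equation}
D=D_{k,l}\,R,\qquad [H,R]=0 .
\label{all}
\end{equation}

In one dimension, the minimal order of a supercharge is $|k|$ for the pair
potential and $|l|$ for the Morse potential. These orders are attained by the
usual first order chains, built from the superpotentials
$\frac g2\coth\frac t2$ and $c-\frac12-e^{-t}$. The first lower bound is
(\ref{ind}). For the second, the highest weight symbol is killed by
(\ref{top}). It is therefore a multiple of $(\xi+z)^{j_1}(\xi-z)^{j_2}$ with
$j_1-j_2=l$.

If $Y_1,Y_2$ are two one-dimensional supercharges, $Y_1^tY_2$ is a polynomial
in $h_\alpha$, so their orders have equal parity. Subtracting leading terms, we
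see that each of them is the minimal one times a polynomial in $h_\alpha$.

By 2.3, $D$ has the form (\ref{ser}). For $\alpha\in\Pi$ keep only the terms
with $\gamma\in\Z\alpha$, and expand in the derivatives orthogonal to $\alpha$.
Every coefficient intertwines the one-dimensional Hamiltonians. Hence $P$ is
$(\alpha\cdot p)^{|k|}$, or $p_N^{|l|}$ for $\alpha=e_N$, times a polynomial
invariant under the reflection in $\alpha^\perp$. These reflections generate
all signed permutations, so
\[
P=\prod_ip_i^{|l|}\prod_{i<j}(p_i^2-p_j^2)^{|k|}\cdot P_0,\qquad
P_0\in\C[p_1^2,\dots,p_N^2]^{S_N}.
\]
In particular, $Q$ and $q$ have the principal symbols $\prod(p_i^2-p_j^2)$ and
$\prod p_i$, up to normalization. By (\ref{sym}) we can subtract from $D$ an
operator $D_{k,l}R$ with the same principal symbol. Induction on the order
gives (\ref{all}).

\section*{5.\quad Remarks and conclusions}

By (\ref{all}), the supercharge of lowest order between two members of the
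family is unique up to a factor. With the above normalization this gives
\[
q(g+1,c)\,Q(g,c)=Q(g,c-1)\,q(g,c),
\]
which extends the commutation relation of \cite{double} to all $N$. The
dependence between the two fourth order operators found there is an instance of
(\ref{sym}). That statement also excludes additional integrals of higher order.

The classification concerns scalar differential expressions. It does not depend
on boundary conditions or on normalizability, and it says nothing about matrix
partners or non-local intertwiners. Statements (\ref{sym}) and (\ref{all}) are
claimed only for $g\notin\Z$, whereas the list of partners covers all $g$ and
$c$.

The results can be summarized as follows.

- All superpartners of the $N$-particle singular Morse model have been found,
with no restriction on the order of the supercharge and no ansatz for the
partner.

- For non-integer $g$ the double shape invariance is {\bf exhaustive}. There is
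no third shift within the family and no continuous family of partners. The only
partners outside the family are $V_2(g+k,0,n)$, for $N=2$ and integer $c$.

- For integer $g$, continuous parameters enter only through particles which
decouple from all the others.

- For non-integer $g$, every supercharge inside the family is a product of the
two basic ones, their transposes and a symmetry operator. The symmetry algebra
is a polynomial algebra in $N$ generators, so the model is {\bf not
superintegrable in any order}.

\end{document}
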